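\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Sharp conditions for $C^1$ and $C^2$ regularity]
{Sharp conditions for $C^1$ and $C^2$ regularity of linear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Kim proved that solutions of elliptic equations in divergence form are $C^1$ when the coefficients have Dini mean oscillation.
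We show that it suffices to impose the Dini condition on the oscillation in a negative Sobolev norm and on the square of the $L^2$-mean oscillation.
In particular, solutions are $C^1$ if the averages of the coefficients over adjacent dyadic cubes of side $2^{-k}$ differ by at most $a_k$, where $\sum (a_k+ka_k^2)<\infty$.
This condition is optimal, and its second term cannot be dropped.
Among all coefficients of square Dini mean oscillation, we characterize those for which the conclusion of Dong and Kim holds.
We obtain the same results in non-divergence and double divergence form, together with weak type-$(1,1)$ estimates.
\end{abstract}
\maketitle

\section{Introduction and main results}
We study the continuity of the gradient of weak solutions to
\begin{equation}\label{eq-div}
\dv(A(x)Du)=\dv g\quad\text{in }\Omega .
\end{equation}
Throughout, $\Omega\subset\bR^d$ is open, $d\ge2$, and $A$ is a real measurable matrix such that, for some $0<\lambda\le1\le\Lambda$,
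\begin{equation}\label{eq-ell}
A(x)\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad \abs{A(x)}\le\Lambda,\qquad x\in\Omega,\ \xi\in\bR^d .
\end{equation}
Continuity of $A$ does not make $Du$ bounded \cite{JMV09}, whereas Dini continuity makes it continuous \cite{HW55,Li17}.
Answering a question of Li \cite{Li17}, Dong and Kim \cite{DK17} proved that $u\in C^1$ if $A$ and $g$ have \emph{Dini mean oscillation}.
For a function $f$ on $\Omega$, this means that for every compact $K\subset\Omega$,
\begin{equation}\label{eq-dmo}
\int_0\frac{\omega_f(r)}{r}\,dr<\infty,\qquad
\omega_f(r):=\sup_{x\in K}\fint_{B(x,r)}\abs{f-\bar f_{B(x,r)}},
\end{equation}
where $\bar f_B=\fint_Bf$ is the average over $B$.
The result was extended to the boundary in \cite{DEK18}, and \eqref{eq-dmo} is strictly weaker than its $L^p$ analogues for $p>1$ \cite{DKL26}.
When \eqref{eq-dmo} fails slightly, one still has BMO estimates for $Du$ \cite{Ng22}.

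The closest results beyond \eqref{eq-dmo} are due to Maz'ya and McOwen \cite{MM11}.
They assume that the modulus of continuity of $A$ at one point is square Dini, and deduce differentiability at that point from the stability and convergence of a system of ordinary differential equations.
See \cite{MM21} for examples that violate \eqref{eq-dmo}, and \cite{MM07,MM13} for the other forms of the equation.
Lipschitz estimates for rapidly oscillating coefficients are also known in homogenization \cite{AS16,NWXZ26,SXZ26}, where the coefficients have a periodic or almost periodic structure.

We show that the absolute value in \eqref{eq-dmo} can be moved outside the integral, at a price that is only quadratic in the oscillation.
For $f\in L^2_{loc}(\Omega)$ and $B_1=B(0,1)$, set
\begin{align*}
\alpha_f(x,r)&:=\sup\left\{\Abs{\fint_{B_1}f(x+ry)\varphi(y)\,dy}:\ \varphi\in C^1_c(B_1),\ \int\varphi=0,\ \abs{D\varphi}\le1\right\},\\
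\beta_f(x,r)&:=\left(\fint_{B(x,r)}\abs{f-\bar f_{B(x,r)}}^2\right)^{1/2}.
\end{align*}

\begin{definition}
We say that $f$ has \emph{square Dini mean oscillation} in $\Omega$ if, for every compact $K\subset\Omega$,
\[
\lim_{\rho\to0}\,\sup_{x\in K}\int_0^\rho\frac{\beta_f(x,r)^2}{r}\,dr=0 .
\]
It has \emph{weak Dini mean oscillation} if the same holds with $\alpha_f+\beta_f^2$ in place of $\beta_f^2$.
\end{definition}

A function satisfying \eqref{eq-dmo} is locally bounded, as one sees by telescoping its averages.
Since $\alpha_f\le\omega_f$ and $\beta_f^2\le2\norm{f}_{L^\infty}\,\omega_f$ locally, it has weak Dini mean oscillation.
The converse is false.
For $0<\gamma\le\frac12$ and small $\varepsilon>0$, let
\[
A(x)=\Bigl(1+\varepsilon\sum_{k=1}^\infty k^{-1-\gamma}\sum_{i=1}^d\cos(2^{k+1}\pi x_i)\Bigr)I .
\]
The $L^1$ and $L^2$ norms of a lacunary series are comparable, so $\omega_A(r)\sim\abs{\ln r}^{-\gamma-1/2}$ on every ball.
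The modulus of continuity of $A$ at the origin is of order $\abs{\ln r}^{-\gamma}$.
Thus neither \cite{DK17} nor \cite{MM11} applies.
However, $A$ has weak Dini mean oscillation, by Theorem~\ref{thm-avg}(a) with $a_k=Ck^{-1-\gamma}$.

As in \cite{DK17}, we also treat the equations $\tr(AD^2u)=g$ and $\dv^2(Au)=\dv^2g$, in which $A$ is symmetric.
One notation covers all three.
Let $V_0=\bR$, $V_1=\bR^d$, and let $V_2$ be the space of symmetric $d\times d$ matrices.
For a matrix $H$, symmetric unless $m=1$, and for $q\in V_m$, define $H\circ q\in V_{2-m}$ by
\[
H\circ q=Hq\quad(m=0,1),\qquad H\circ q=\tr(Hq)\quad(m=2).
\]
We fix $m\in\{0,1,2\}$ and consider
\begin{equation}\label{eq-main}
\dv^{2-m}(A\circ D^mu)=\dv^{2-m}g,\qquad g\in L^2_{loc}(\Omega;V_{2-m}).
\end{equation}
This is \eqref{eq-div} for $m=1$, the non-divergence equation for $m=2$, and the double divergence equation for $m=0$.
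A \emph{solution} is a function $u\in W^{m,2}_{loc}$ satisfying \eqref{eq-main} in the sense of distributions.

\begin{theorem}\label{thm-weak}
If $A$ and $g$ have weak Dini mean oscillation in $\Omega$, then every solution of \eqref{eq-main} belongs to $C^m(\Omega)$.
\end{theorem}

With $\Omega=B(0,3)$, this contains the three main theorems of \cite{DK17}.
It leads to an optimal condition that involves nothing but averages.
Let
\[
\sigma_k(f):=\sup\,\abs{\bar f_Q-\bar f_{Q'}},
\]
the supremum being over all dyadic cubes $Q,Q'\subset\Omega$ of side $2^{-k}$ whose closures meet.

\begin{theorem}\label{thm-avg}
Let $(a_k)_{k\ge1}$ be positive numbers, and consider the condition
\begin{equation}\label{eq-sharp}
\sum_{k=1}^\infty\bigl(a_k+k\,a_k^2\bigr)<\infty .
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{eq-sharp} holds and $\sigma_k(A)+\sigma_k(g)\le a_k$ for all large $k$, then $A$ and $g$ have weak Dini mean oscillation. Hence every solution of \eqref{eq-main} belongs to $C^m(\Omega)$.
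\item Suppose that \eqref{eq-sharp} fails and $2^{-1/2}\le a_{k+1}/a_k\le2^{1/2}$ for all $k$.
Then there is a continuous, symmetric, uniformly elliptic $A$ on $\bR^d$ with $\sigma_k(A)\le a_k$ for all $k\ge1$, and a solution of \eqref{eq-main} in $B_1$ with $g=0$, such that $D^mu$ is unbounded near the origin.
\end{enumerate}
\end{theorem}

Some restriction on the sequence is needed in (b), since a very small $\sigma_k$ forces the earlier ones to be small.
If $(a_k)$ is nonincreasing, then $ka_k\le\sum_ja_j$, and \eqref{eq-sharp} reduces to $\sum a_k<\infty$.
So the classical theorem, with an increasing Dini modulus, remains true when the \emph{values} of $A$ and $g$ at nearby points are replaced by their \emph{averages} over adjacent cubes.
One might expect $\sum\sigma_k(A)<\infty$ to suffice in general: it describes the Besov space $B^0_{\infty,1}$, the natural endpoint space for the data when $A$ is constant.
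Corollary~\ref{cor-sharp} below shows that it does not.

We turn to a necessary and sufficient condition.
Fix a smooth nondecreasing function $\chi$ on $\bR$ that vanishes on $[1/(2\Lambda),\infty)$ and satisfies $\int_{\bR^d}2\chi'(\abs{y}^2)\,dy=1$.
For a symmetric matrix $S$ with $\lambda I\le S\le\Lambda I$, put
\[
\zeta_S(y)=\frac{\chi(S^{-1}y\cdot y)}{\sqrt{\det S}},\qquad
\phi_S(y)=\frac{2\chi'(S^{-1}y\cdot y)}{\sqrt{\det S}} .
\]
Both functions belong to $C_c^\infty(B_1)$, and $\phi_S$ is a probability density.
Let $S(x,r)$ be the symmetric part of $A_{x,r}:=\int A(x+ry)\phi_I(y)\,dy$.
Define a linear map $M(x,r)$ of $V_m$ by
\[
M(x,r)q:=\int_{B_1}D^2\zeta_{S(x,r)}(y)\circ\bigl(A(x+ry)\circ q\bigr)\,dy .
\]
For $m=1$, this is the matrix $\int D^2\zeta_{S(x,r)}(y)A(x+ry)\,dy$.
Let $\Phi$ be the solution of
\begin{equation}\label{eq-ode}
r\,\partial_r\Phi(x;r,\rho)=M(x,r)\,\Phi(x;r,\rho),\qquad\Phi(x;\rho,\rho)=I .
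\end{equation}
We call \eqref{eq-ode} \emph{stable} if each point of $\Omega$ has a neighborhood $U$ and a radius $R>0$ such that $\Phi(x;r,\rho)$ is bounded for $x\in U$ and $0<r\le\rho\le R$.
We call it \emph{convergent} if each point has $U$ and $R$ such that $\Phi(\cdot\,;r,R)$ converges uniformly in $U$ as $r\to0$.
Since $M$ is bounded, the choice of $R$ is immaterial.

\begin{theorem}\label{thm-iff}
Let $A$ have square Dini mean oscillation in $\Omega$. The following are equivalent.
\begin{enumerate}[(i)]
\item The system \eqref{eq-ode} is stable and convergent.
\item For every open $\Omega'\subset\Omega$ and every $g$ of weak Dini mean oscillation in $\Omega'$, all solutions of \eqref{eq-main} in $\Omega'$ belong to $C^m(\Omega')$.
\item Statement (ii) holds for those $g$ that have Dini mean oscillation.
\end{enumerate}
The equivalence remains true if (i) is replaced by stability alone and $C^m(\Omega')$ by $W^{m,\infty}_{loc}(\Omega')$.
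\end{theorem}

Here $A$ need not be continuous.
The square Dini hypothesis cannot be relaxed, even if it is imposed on the modulus of continuity.

\begin{corollary}\label{cor-sharp}
Let $\varrho_k>0$ satisfy $2^{-1/4}\varrho_k\le\varrho_{k+1}\le\varrho_k$ and $\sum\varrho_k^2=\infty$.
There is a symmetric, uniformly elliptic $A$ with
\[
\sum_{k\ge1}\sigma_k(A)<\infty,\qquad \abs{A(x)-A(y)}\le C\varrho_k\quad\text{for }\abs{x-y}\le2^{-k},
\]
for which \eqref{eq-ode} is stable and convergent, but \eqref{eq-main} with $g=0$ has a solution in $B_1$ with $D^mu\notin L^\infty_{loc}$.
\end{corollary}

The idea of reducing regularity to a dynamical system comes from Maz'ya and McOwen, who for $m=0$ also obtained a necessary and sufficient condition for boundedness at a point \cite{MM07}.
Our derivation of the system uses only mean oscillations and works at all points at once.
We use Campanato's iteration, as in \cite{DK17}, but only to bound the oscillation of $D^mu$ in $L^2(dr/r)$.
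The averages of $D^mu$ are followed through an exact identity, obtained by testing the equation with $\zeta_S$.
Its linear term is $M$, and its error is the product of the oscillations of $A$ and $D^mu$.

\begin{remark}
We consider only scalar equations and interior regularity.
Outside the square Dini class we give no characterization; Corollary~\ref{cor-sharp} shows that \eqref{eq-ode} is not the right criterion there.
\end{remark}

Section~\ref{sec2} contains the proofs of Theorems~\ref{thm-iff}, \ref{thm-weak}, and \ref{thm-avg}(a).
The counterexamples are constructed in Section~\ref{sec3}.
In Section~\ref{sec4} we derive weak type-$(1,1)$ estimates.

\section{Proof of main theorems}\label{sec2}
We write $\norm{f}_{s,B}=(\fint_B\abs{f}^s)^{1/s}$, and $\frac12B$ for the concentric ball of half the radius.
The notation $X\lesssim Y$ means $X\le CY$.
In this section $C$ may depend on $d$, $\lambda$, $\Lambda$, $\chi$, $A$, and a compact set $K\subset\Omega$, but not on $x\in K$, the radii, $u$, or $g$.

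Since $\beta_f(x,r)=\inf_c\norm{f-c}_{2,B(x,r)}$, we have
\begin{equation}\label{eq-doubling}
\beta_f(x,r)\le(t/r)^{d/2}\beta_f(x,t)\quad\text{for }r\le t .
\end{equation}
Hence $\beta_f(x,r)^2\lesssim\int_r^{2r}\beta_f(x,t)^2\,dt/t$, and a function of square Dini mean oscillation is locally in VMO.
The entries of $D^2\zeta_S$ have mean zero and uniformly bounded gradients, so for any $A$ satisfying \eqref{eq-ell},
\begin{equation}\label{eq-Malpha}
\abs{M(x,r)}\lesssim\alpha_A(x,r).
\end{equation}

\subsection{Preliminary lemmas}
In this subsection $A$ has square Dini mean oscillation, $K\subset\Omega$ is compact, and
\[
\delta(\rho):=\sup_{x\in K}\left(\int_0^\rho\beta_A(x,t)^2\,\frac{dt}{t}\right)^{1/2}.
\]
The first lemma collects standard facts.

\begin{lemma}\label{lem-solve}
There are $R_0>0$ and $s>2$ such that the following hold for $B=B(x,r)$ with $x\in K$ and $r\le R_0$.
\begin{enumerate}[(a)]
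\item There is a linear operator $T_B:L^2(B;V_{2-m})\to L^2(B;V_m)$ with $\norm{T_Bh}_{2,B}\lesssim\norm{h}_{2,B}$ such that $T_Bh=D^mw$ for a solution $w\in W^{m,2}(B)$ of \eqref{eq-main} with $g=h$.
Moreover, $T_B(A\circ D^mz)=D^mz$ for $z\in C_c^\infty(B)$.
\item If $v\in W^{m,2}(B)$ solves \eqref{eq-main} with $g=0$, then $\norm{D^mv}_{s,\frac12B}\lesssim\norm{D^mv}_{2,B}$.
\end{enumerate}
Part (a) also holds, uniformly, for constant matrices satisfying \eqref{eq-ell}.
\end{lemma}
\begin{proof}
For $m=1$, we take $w\in W^{1,2}_0(B)$ from the Lax--Milgram lemma, and (b) is Meyers' estimate \cite{Me63}.

Otherwise, rescale $B$ to $B_1$. The rescaled coefficients have a common VMO modulus.
Write $\mathcal Lz=\tr(AD^2z)$.
We use the following result \cite{CFL93,DK11}: for $1<\nu<\infty$ and $f\in L^\nu(B_1)$, there is a unique $z\in W^{2,\nu}\cap W^{1,\nu}_0(B_1)$ with $\mathcal Lz=f$, and $\norm{z}_{W^{2,\nu}}\le C\norm{f}_{L^\nu}$, where $C$ depends only on $d$, $\nu$, $\lambda$, $\Lambda$, and the VMO modulus.
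This gives (a) for $m=2$.
For $m=0$ we define $w\in L^2$ by transposition, as in \cite{EM17}:
\[
\int w\,\mathcal Lz=\int\tr(hD^2z)\quad\text{for all }z\in W^{2,2}\cap W^{1,2}_0(B_1).
\]

For (b), let $s=2d/(d-1)$, and let $\eta\in C_c^\infty(B_1)$ equal $1$ on $\frac12B_1$.
If $m=2$, subtract an affine function so that $v$ and $Dv$ have mean zero.
The Sobolev--Poincar\'e inequality gives $\norm{\mathcal L(\eta v)}_{L^s}\lesssim\norm{D^2v}_{L^2}$, and we apply the quoted result with $\nu=s$, using uniqueness for $\nu=2$.
If $m=0$, take $f\in L^2$ supported in $\frac12B_1$ and solve $\mathcal Lz=f$.
From $\int v\,\mathcal L(\eta z)=0$ and the embedding $W^{2,s'}\subset W^{1,2}$ we get
\[
\Abs{\int vf}\lesssim\norm{v}_{L^2}\norm{z}_{W^{1,2}}\lesssim\norm{v}_{L^2}\norm{f}_{L^{s'}} .
\]
The claim follows by duality.
\end{proof}

In the next two lemmas, $x\in K$, the function $u\in W^{m,2}(B(x,\rho))$ solves \eqref{eq-main} in $B(x,\rho)$, and $g\in L^2(B(x,\rho))$.
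For $0<t\le\rho$ we set
\[
F=D^mu,\qquad E(t)=\beta_F(x,t),\qquad p(x,t)=\int F(x+ty)\,\phi_{S(x,t)}(y)\,dy ,
\]
and we often omit $x$.
The weights are bounded probability densities, so
\begin{equation}\label{eq-means}
\norm{F-p(t)}_{2,B(x,t)}\lesssim E(t),\qquad\norm{A-A_{x,t}}_{2,B(x,t)}\lesssim\beta_A(t).
\end{equation}

\begin{lemma}\label{lem-excess}
There is $R_1\in(0,R_0]$, independent of $x$, $u$, and $g$, such that for $0<r\le\rho\le R_1$,
\[
\int_r^\rho E(t)^2\,\frac{dt}{t}\lesssim E(\rho)^2+\int_r^\rho\bigl(\beta_g(t)^2+\beta_A(t)^2\abs{p(t)}^2\bigr)\frac{dt}{t} .
\]
\end{lemma}
\begin{proof}
Fix $t\le\rho$ and $B=B(x,t)$, and let bars denote averages over $B$.
Put
\[
h=g-\bar g-(A-\bar A)\circ\bar F+c,
\]
where $c=0$ if $m\le1$, while for $m=2$,
\[
c=\bar g-\bar A\circ\bar F=\fint_B(A-\bar A)\circ(F-\bar F).
\]
In each case $\dv^{2-m}(A\circ(F-\bar F))=\dv^{2-m}h$.
By \eqref{eq-means},
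\[
\norm{h}_{2,B}\lesssim\beta_g+\beta_A\abs{p}+\beta_AE .
\]
The field $G=F-\bar F-T_Bh$ is of the form $D^mv$, where $v$ solves \eqref{eq-main} with $g=0$, and $\norm{G}_{2,B}\lesssim E+\norm{h}_{2,B}$.

Let $W$ be the image of $(\bar A-A)\circ G$ under the operator of Lemma~\ref{lem-solve}(a) for the matrix $\bar A$ and the ball $\frac12B$.
By H\"older's inequality, the boundedness of $A$, and Lemma~\ref{lem-solve}(b),
\[
\norm{W}_{2,\frac12B}\lesssim\beta_A^{\theta}\,\norm{G}_{2,B},\qquad\theta=1-2/s\in(0,1).
\]
The field $H=G-W$ satisfies $\tr(\bar AD^2H)=0$ componentwise in $\frac12B$.
Hence, for $0<\kappa\le\frac14$,
\[
\beta_H(x,\kappa t)\lesssim\kappa\norm{H}_{2,\frac12B}\lesssim\kappa\norm{G}_{2,B}.
\]
Since $F-\bar F=H+W+T_Bh$ in $\frac12B$, we obtain
\[
E(\kappa t)\le C\bigl(\kappa+\kappa^{-d/2}\beta_A(t)^\theta\bigr)E(t)+C\kappa^{-d/2}\bigl(\beta_g(t)+\beta_A(t)\abs{p(t)}\bigr).
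\]
Choose $\kappa$, and then $R_1$, so that the coefficient of $E(t)$ is at most $\frac12$.
Then
\[
E(\kappa t)^2\le\tfrac12E(t)^2+C\bigl(\beta_g(t)^2+\beta_A(t)^2\abs{p(t)}^2\bigr).
\]
Integrate over $(r,\rho)$ against $dt/t$, and add $\int_{\kappa\rho}^\rho E^2\,dt/t$, which is at most $CE(\rho)^2$ by \eqref{eq-doubling}.
The left-hand side becomes $\int_{\kappa r}^\rho E^2\,dt/t$, which absorbs the term $\frac12\int_r^\rho E^2\,dt/t$.
\end{proof}

\begin{lemma}\label{lem-key}
Let $0<r\le\rho\le R_1$, and set
\[
N(x;r,\rho)=\sup_{r\le t\le\rho}\abs{\Phi(x;r,t)},\qquad
\gamma(x,\rho)=\int_0^\rho\alpha_g\,\frac{dt}{t}+\left(\int_0^\rho\beta_g^2\,\frac{dt}{t}\right)^{1/2}.
\]
Then
\begin{equation}\label{eq-key}
\abs{p(r)-\Phi(x;r,\rho)p(\rho)}\lesssim N(x;r,\rho)\Bigl(\gamma(x,\rho)+\delta(\rho)E(\rho)+\delta(\rho)^2\sup_{r\le t\le\rho}\abs{p(t)}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
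We claim that
\begin{equation}\label{eq-pode}
t\,p'(t)=M(x,t)p(t)+e(t),\qquad\abs{e(t)}\lesssim\alpha_g(t)+\beta_A(t)E(t).
\end{equation}
Write $p(t)=\int F(z)\,t^{-d}\phi_{S(x,t)}((z-x)/t)\,dz$, and let $S=S(x,t)$.
Differentiating in $t$, we find
\[
t\,p'(t)=-\int F(x+ty)\dv(y\phi_S)\,dy+\int F(x+ty)\,(\partial_S\phi_S)[t\partial_tS]\,dy .
\]
We have $t\partial_tA_{x,t}=-\int A(x+ty)\dv(y\phi_I)\,dy$, and this kernel has mean zero. Therefore $\abs{t\partial_tS}\lesssim\beta_A(t)$.
Also $\int\partial_S\phi_S\,dy=0$, because $\int\phi_S=1$ for every $S$.
So the second integral is $O(\beta_AE)$.

For the first integral, note that $SD\zeta_S=y\phi_S$, whence $\dv(y\phi_S)=\tr(SD^2\zeta_S)$.
The matrix $A_{x,t}$ is constant with symmetric part $S$.
By \eqref{eq-main}, in the sense of distributions,
\[
\tr(SD^2F)=D^m\dv^{2-m}(A_{x,t}\circ F)=D^m\dv^{2-m}\bigl(g-(A-A_{x,t})\circ F\bigr),
\]
where the left-hand side is taken componentwise.
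Testing with $\zeta_S((\cdot-x)/t)$ gives
\[
-\int F(x+ty)\dv(y\phi_S)\,dy=\int D^2\zeta_S(y)\circ\bigl((A-A_{x,t})\circ F-g\bigr)(x+ty)\,dy .
\]
The contribution of $g$ is $O(\alpha_g)$.
In the remaining term write $F=p+(F-p)$.
As $\int D^2\zeta_S=0$, the first part gives exactly $M(x,t)p$.
The second is $O(\beta_AE)$ by \eqref{eq-means}.
This proves \eqref{eq-pode}.

By variation of constants,
\[
p(r)-\Phi(x;r,\rho)p(\rho)=-\int_r^\rho\Phi(x;r,t)e(t)\,\frac{dt}{t} .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem-excess} yield
\[
\int_r^\rho\beta_AE\,\frac{dt}{t}\lesssim\delta(\rho)\Bigl(E(\rho)+\gamma(x,\rho)+\delta(\rho)\sup_{r\le t\le\rho}\abs{p(t)}\Bigr),
\]
and \eqref{eq-key} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-iff}}
We saw in the introduction that Dini mean oscillation implies weak Dini mean oscillation, so (ii) implies (iii).

\smallskip
\emph{Stability implies boundedness.}
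Let $K\subset\Omega$ be compact.
By compactness, $N(x;r,\rho)\lesssim1$ for $x\in K$ and $r\le\rho\le R$, with some $R\le R_1$.
Decrease $R$ so that the coefficient of $\sup\abs{p}$ in \eqref{eq-key} is at most $\frac12$.
Apply \eqref{eq-key} with $r$ replaced by each $r'\in[r,\rho]$, take the supremum, absorb the last term, and let $r\to0$.
For $x\in K$, $\rho\le R$, and every solution in $B(x,\rho)$, we get
\begin{equation}\label{eq-bound}
\sup_{0<t\le\rho}\abs{p(x,t)}\lesssim\norm{F}_{2,B(x,\rho)}+\gamma(x,\rho).
\end{equation}
At Lebesgue points, $p(x,t)\to F(x)$ as $t\to0$.
So $F$ is locally bounded in $\Omega'$ whenever $g$ has weak Dini mean oscillation there.

\smallskip
\emph{Stability and convergence imply continuity.}
Let $K\subset\Omega'$ be compact.
Since $F$ is bounded near $K$, estimate \eqref{eq-key} gives
\[
\sup_{x\in K}\,\sup_{0<r\le\rho}\abs{p(x,r)-\Phi(x;r,\rho)p(x,\rho)}\to0\quad\text{as }\rho\to0 .
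\]
For fixed $\rho$, the function $\Phi(x;r,\rho)p(x,\rho)$ converges uniformly on $K$ as $r\to0$.
Thus the continuous functions $p(\cdot\,,r)$ are uniformly Cauchy on $K$ as $r\to0$.
Their limit equals $F$ almost everywhere, so $u\in C^m(\Omega')$.

\smallskip
\emph{Boundedness implies stability.}
Fix $x_0\in\Omega$ and a closed ball $K\subset\Omega$ centered at $x_0$.
Let $B=B(x_0,R)\subset K$ with $R\le R_0$.
Let $X$ be the Banach space of functions $g:\bR^d\to V_{2-m}$ with finite norm
\[
\norm{g}_X=\norm{g}_{L^\infty}+\int_0^1\omega_g(t)\,\frac{dt}{t},
\]
where the supremum in $\omega_g$ is over $\bR^d$.
By hypothesis, $T_Bg\in L^\infty(\frac12B)$ for all $g\in X$.
Since $T_B$ is continuous from $X$ to $L^2(B)$, the closed graph theorem gives
\begin{equation}\label{eq-cg}
\norm{T_Bg}_{L^\infty(\frac12B)}\lesssim\norm{g}_X .
\end{equation}
From here on, constants may also depend on $B$.

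Let $U=B(x_0,R/4)$, $z\in U$, $\rho\le\rho_0:=\min(R/16,R_1)$, and $q\in V_m$ with $\abs{q}=1$.
Take $\eta\in C_c^\infty(B(0,4))$ equal to $1$ on $B(0,2)$, and let $P$ be the homogeneous polynomial of degree $m$ with $D^mP=q$.
Define
\[
u_0(y)=\rho^m(\eta P)\Bigl(\frac{y-z}{\rho}\Bigr),\qquad g=\bar A_{B(z,4\rho)}\circ D^mu_0,\qquad F=T_Bg .
\]
Then $\abs{g}\lesssim1$ and $\omega_g(t)\lesssim\min(t/\rho,(\rho/t)^d)$, so $\norm{g}_X\lesssim1$ uniformly in $\rho$.
By \eqref{eq-cg}, $\abs{F}\lesssim1$ in $\frac12B$.
By Lemma~\ref{lem-solve}(a),
\[
\norm{F-D^mu_0}_{L^2(B)}=\norm{T_B\bigl((\bar A_{B(z,4\rho)}-A)\circ D^mu_0\bigr)}_{L^2(B)}\lesssim\rho^{d/2}\beta_A(z,4\rho).
\]
If $x\in B(z,\rho)$, then $B(x,\rho)\subset\frac12B$, and on this ball $D^mu_0=q$ and $g$ is constant.
Consequently
\[
\gamma(x,\rho)=0,\qquad\sup_{t\le\rho}\abs{p(x,t)}\lesssim1,\qquad\abs{p(x,\rho)-q}+E(\rho)\lesssim\beta_A(z,4\rho).
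\]
Now \eqref{eq-key} gives
\begin{equation}\label{eq-test}
\abs{p(x,r)-\Phi(x;r,\rho)q}\le\epsilon(\rho)\,N(x;r,\rho),\qquad x\in B(z,\rho),\ 0<r\le\rho,
\end{equation}
where $\epsilon$ is nondecreasing, is independent of $x$, $z$, $r$, and $q$, and tends to $0$ with $\rho$.

Decrease $\rho_0$ so that $\epsilon(\rho_0)\le\frac12$, and take $z=x\in U$.
We obtain
\[
\abs{\Phi(x;r,\rho)}\le C+\tfrac12N(x;r,\rho_0)\quad\text{for }r\le\rho\le\rho_0,
\]
in the operator norm.
The number $N(x;r,\rho_0)$ is finite, so taking the supremum over $\rho$ gives $N(x;r,\rho_0)\le2C$.
This is stability.

\smallskip
\emph{Continuity implies convergence.}
Under (iii), the preceding step applies, and in addition $F$ is continuous in $B$.
Hence $p(\cdot\,,r)\to F$ uniformly in $B(z,\rho)$ as $r\to0$.
Use \eqref{eq-test} for $q$ in a basis of $V_m$ and for finitely many balls $B(z,\rho)$ covering $U$.
For each $\rho\le\rho_0$, this gives
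\[
\limsup_{r,r'\to0}\,\sup_{x\in U}\,\abs{\Phi(x;r,\rho)-\Phi(x;r',\rho)}\lesssim\epsilon(\rho).
\]
We have $\Phi(x;r,\rho_0)=\Phi(x;r,\rho)\Phi(x;\rho,\rho_0)$, and the last factor is bounded independently of $\rho$.
So the same estimate holds with $\rho_0$ in place of $\rho$ on the left.
Letting $\rho\to0$ proves convergence. \qed

\subsection{Proof of Theorem~\ref{thm-weak}}\label{sec-weak}
By \eqref{eq-Malpha} and Gronwall's inequality,
\[
\abs{\Phi(x;r,\rho)-I}\le\exp\left(C\int_0^\rho\alpha_A(x,t)\,\frac{dt}{t}\right)-1,\qquad0<r\le\rho .
\]
The right-hand side tends to $0$ with $\rho$, locally uniformly in $x$.
So \eqref{eq-ode} is stable.
It is convergent because
\[
\Phi(x;r,R)-\Phi(x;\rho,R)=\bigl(\Phi(x;r,\rho)-I\bigr)\Phi(x;\rho,R).
\]
Theorem~\ref{thm-iff} now applies. \qed

\subsection{Proof of Theorem~\ref{thm-avg}(a)}\label{sec-avg}
Let $f\in L^2_{loc}(\Omega)$, let $x$ lie in a compact subset of $\Omega$, let $k$ be large, and let $2^{-k-2}<r\le2^{-k-1}$.
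The ball $B(x,r)$ lies in a cube $Q\subset\Omega$ formed by $2^d$ dyadic cubes of side $2^{-k}$ with a common vertex.
Put $f_{k-1}=\bar f_Q$.
For $j\ge k$, let $f_j$ be the function on $Q$ obtained by averaging $f$ over the dyadic cubes of side $2^{-j}$.

The differences $f_j-f_{j-1}$ are orthogonal in $L^2(Q)$, and their sum is $f-\bar f_Q$.
They are bounded by $\sigma_j(f)$, since any two children of a cube touch.
Moreover, $f_j-f_{j-1}$ has mean zero on each cube of the partition of $Q$ into cubes of side $2^{1-j}$.
On such a cube, a test function $\varphi((\cdot-x)/r)$ from the definition of $\alpha_f$ oscillates by at most $C2^{k-j}$.
Therefore
\[
\beta_f(x,r)^2\lesssim\sum_{j\ge k}\sigma_j(f)^2,\qquad\alpha_f(x,r)\lesssim\sum_{j\ge k}2^{k-j}\sigma_j(f).
\]
Summing over the dyadic ranges of $r$, we get
\begin{equation}\label{eq-dyadic}
\int_0^{2^{-k-1}}\alpha_f\,\frac{dr}{r}\lesssim\sum_{j\ge k}\sigma_j(f),\qquad
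\int_0^{2^{-k-1}}\beta_f^2\,\frac{dr}{r}\lesssim\sum_{j\ge k}j\,\sigma_j(f)^2 .
\end{equation}
Thus $A$ and $g$ have weak Dini mean oscillation, and Theorem~\ref{thm-weak} applies. \qed

\section{Counterexamples}\label{sec3}
It suffices to work in the plane.
For $d\ge3$ we complete $A$ by an identity block and let $A$ and $u$ be independent of $x_3,\dots,x_d$.
We use polar coordinates $(r,\theta)$.
When $\sum a_k=\infty$, the examples are of the classical type of Gilbarg and Serrin \cite{GS56}; compare \cite{JMV09,EM17}.
When $\sum a_k<\infty$, the singularity comes from the square of a rapidly oscillating coefficient.

\subsection{Proof of Theorem~\ref{thm-avg}(b)}
Replacing $a_k$ by $\min(a_k,1)$ preserves the hypotheses, so we assume $a_k\le1$.

\smallskip
\emph{The coefficients.}
We define two continuous functions $b(r)$ and $c(r)\ge0$, vanishing at $r=0$ and depending on a small $\varepsilon>0$.

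If $\sum a_k=\infty$, fix $\eta\in C_c^\infty((\frac12,1))$ with $0\le\eta\le1$ and $\eta\not\equiv0$, and put
\[
b=0,\qquad c(r)=\varepsilon\sum_{k\ge1}c_k\,\eta(2^kr),\qquad c_k=\frac{a_k}{1+a_1+\dots+a_k}.
\]
Then $c_k\le a_k$, $c_k\to0$, and $\sum c_k=\infty$.

If $\sum a_k<\infty$, then $\sum ka_k^2=\infty$.
Let $\xi(r)=\sin(2\pi r)$ for $r\ge1$ and $\xi(r)=0$ for $r<1$, and put
\[
b(r)=\varepsilon\sum_{k\ge1}a_k\,\xi(2^kr),\qquad c=0 .
\]
On $[2^{-j},2^{1-j}]$ the terms with $k<j$ vanish and the others are orthogonal.
The average of $b^2$ over this interval is therefore $\frac12\varepsilon^2\sum_{k\ge j}a_k^2$, and the sum of these averages over $j\ge1$ diverges.
Also, the integrals of $\xi(r)/r$ over intervals are uniformly bounded.

In both cases, for small $\varepsilon$,
\begin{equation}\label{eq-bc}
\abs{b},\,c\le\frac1{100},\qquad\sup_{0<r<1}\Abs{\int_r^1b\,\frac{dt}{t}}<\infty,\qquad\int_0^1(b^2+c)\,\frac{dt}{t}=\infty .
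\end{equation}
In the frame $(e_r,e_\theta)$, define
\[
A=\begin{pmatrix}1&b\\ b&1-c\end{pmatrix}\quad(m=1),\qquad
A=\begin{pmatrix}1+b&0\\ 0&1+2b-c\end{pmatrix}\quad(m=0,2),
\]
and $A(0)=I$.
These matrices are continuous, symmetric, and uniformly elliptic.

\smallskip
\emph{The averages of $A$.}
We have $A(x)=I+\varepsilon\sum_ka_k'\,f(2^kx)$ with $0\le a_k'\le a_k$.
Here $f=\eta(r)H(\theta)$ or $f=\xi(r)H(\theta)$, with a smooth matrix $H$.
In either case $f$ is Lipschitz on $\bR^2$.
Moreover, its average over any square of side $\ell\ge1$ is $O(1/\ell)$.
In the first case this holds because $f\in L^1$.
In the second, $\Xi(r)=\int_0^r\xi$ is bounded and vanishes for $r\le1$, and entrywise
\[
f=\dv(\Xi He_r)-\Xi H/r .
\]
The first term has average $O(1/\ell)$ by the divergence theorem, and so does $1/r$.

These two properties give $\sigma_j(f(2^k\cdot))\lesssim2^{-\abs{j-k}}$.
As $a_k\le2^{\abs{j-k}/2}a_j$, we obtain $\sigma_j(A)\le C\varepsilon a_j\le a_j$ for small $\varepsilon$.

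\smallskip
To construct the solutions, let $\tau=\ln r\le0$, regard $b$ and $c$ as functions of $\tau$, and let primes denote $d/d\tau$.
We use the following fact.
Suppose $G(\tau,y)$ is continuous, locally Lipschitz in $y$, and $G(\tau,\frac14)<0<G(\tau,-\frac14)$.
Then $y'=G(\tau,y)$ has a solution on $(-\infty,0]$ with $\abs{y}\le\frac14$.
Indeed, the solutions with $y(-n)=0$ stay in $[-\frac14,\frac14]$ on $[-n,0]$, and a subsequence converges locally uniformly.

\smallskip
\emph{The case $m=1$.}
For $r>0$ the equation reads
\[
\partial_\tau(u_\tau+bu_\theta)+\partial_\theta\bigl(bu_\tau+(1-c)u_\theta\bigr)=0 .
\]
Let $\psi'=b$ and $u=v(\tau)\cos(\theta-\psi(\tau))$.
Then $u_\tau+bu_\theta=v'\cos(\theta-\psi)$, and the equation reduces to $v''=(1-b^2-c)v$.
This is solved by $v=\exp(\tau-\int_\tau^0y)$, where
\[
y'=-2y-y^2-(b^2+c),\qquad\abs{y}\le\tfrac14 .
\]
We have $\abs{u}\le r^{3/4}$ and $\abs{Du}\lesssim r^{-1/4}$.
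So $u\in W^{1,2}(B_1)$, and a cutoff argument shows that $u$ is a weak solution across the origin.
By \eqref{eq-bc},
\[
2\int_\tau^0y\le\frac12-\int_\tau^0(b^2+c)\to-\infty\quad\text{as }\tau\to-\infty .
\]
Thus $v/r\to\infty$, and $u$ is not Lipschitz at the origin.

\smallskip
\emph{The case $m=2$.}
Put
\[
\mu=\frac{b-c}{1+b}=b-\frac{b^2+c}{1+b},
\]
so that
\begin{equation}\label{eq-polar}
\tr(AD^2z)=r^{-2}(1+b)\bigl(z_{\tau\tau}+\mu z_\tau+(1+\mu)z_{\theta\theta}\bigr).
\end{equation}
By \eqref{eq-bc}, $\abs{\mu}\le\frac1{40}$, $\mu\le b-\frac9{10}(b^2+c)$, and $\mu^2\le3(b^2+c)$.
Hence $2\mu+\frac14\mu^2\le2b-(b^2+c)$, and
\begin{equation}\label{eq-mu}
\int_\tau^0\bigl(2\mu+\tfrac14\mu^2\bigr)\to-\infty\quad\text{as }\tau\to-\infty .
\end{equation}
The function $u=v(\tau)\cos2\theta$ with $v=\exp(2\tau-\int_\tau^0y)$ solves the equation for $r>0$ if
\[
y'=-4y-y^2-\mu y+2\mu .
\]
Take a solution with $\abs{y}\le\frac14$.
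Then $\abs{D^ju}\lesssim r^{7/4-j}$ for $j=0,1,2$.
So $u\in W^{2,2}(B_1)$, $u(0)=0$, and $Du(0)=0$.
Since $-y^2-\mu y\le\frac14\mu^2$,
\[
4\int_\tau^0y\le\frac12+\int_\tau^0\bigl(2\mu+\tfrac14\mu^2\bigr)\to-\infty .
\]
Thus $v/r^2\to\infty$, and $D^2u$ is unbounded near the origin.

\smallskip
\emph{The case $m=0$.}
Let $v=\exp(-\int_\tau^0\mu)$ and $u=v/(1+b)$.
Then $u\lesssim r^{-1/4}$, so $u\in L^2(B_1)$.
For $z\in C_c^\infty(B_1)$, formula \eqref{eq-polar} and $v'=\mu v$ give
\[
\int_{B_1}u\tr(AD^2z)\,dx=\int_0^{2\pi}\!\!\int_{-\infty}^0\partial_\tau(vz_\tau)\,d\tau\,d\theta=0,
\]
because $z_\tau=O(r)$.
So $u$ is a solution, and $u\to\infty$ at the origin by \eqref{eq-mu}. \qed

\subsection{Proof of Corollary~\ref{cor-sharp}}
If $\varrho_k\not\to0$, replace it by $(k+4)^{-1/2}$.
So we may assume $\varrho_k\to0$ and $\varrho_1=1$.
For $n\ge0$, let $k_n$ be the largest $k$ with $\varrho_k\ge2^{-n}$. The sequence $(k_n)$ is strictly increasing.
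Define
\[
a_k=\sum_{n\ge0}2^{-n}\,2^{-\abs{k-k_n}/2}.
\]
Then $2^{-1/2}\le a_{k+1}/a_k\le2^{1/2}$.
We have $2^{-n}\le\varrho_k$ if $k_n\ge k$, and $2^{-n}\le2^{(k-k_n)/4}\varrho_k$ if $k_n<k$.
Therefore
\[
\sum_{j\ge k}a_j\lesssim\sum_{k_n\ge k}2^{-n}+\sum_{k_n<k}2^{-n}2^{-(k-k_n)/2}\lesssim\varrho_k .
\]
If $n$ is the least index with $2^{-n}\le\varrho_k$, then $k_n\ge k$ and $a_{k_n}\ge2^{-n}\ge\frac12\varrho_k$.
Hence
\[
\sum_jja_j^2=\sum_k\sum_{j\ge k}a_j^2\ge\frac14\sum_k\varrho_k^2=\infty .
\]
Let $A$ and $u$ be given by Theorem~\ref{thm-avg}(b).
Telescoping the dyadic averages gives $\abs{A(x)-A(y)}\lesssim\sum_{j\ge k}a_j\lesssim\varrho_k$ for $\abs{x-y}\le2^{-k}$.
Finally, the first estimate in \eqref{eq-dyadic} and the computation in Section~\ref{sec-weak} show that \eqref{eq-ode} is stable and convergent. \qed

\section{Weak type-$(1,1)$ estimates}\label{sec4}
Weak type-$(1,1)$ estimates were proved in \cite{DK17} under the condition $\omega_A(r)\lesssim(\ln r)^{-2}$.
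For coefficients of Dini mean oscillation, see \cite{DEK18} in non-divergence form and the sparse bounds of Saari, Wang, and Wei \cite{SWW24} in divergence form.
We extend these estimates, for interior data, to our class.
Let $T$ be the solution operator of the Dirichlet problem in $B_1$, defined as in the proof of Lemma~\ref{lem-solve}.

\begin{theorem}\label{thm-w11}
Let $A$ have weak Dini mean oscillation in an open set containing $\overline{B_1}$.
For $f\in L^2(B_1;V_{2-m})$ supported in $B(0,\frac13)$ and $\tau>0$,
\[
\abs{\{x\in B_1:\abs{Tf(x)}>\tau\}}\le\frac{C}{\tau}\int_{B_1}\abs{f},
\]
where $C$ does not depend on $f$ or $\tau$.
\end{theorem}
\begin{proof}
We use a Calder\'on--Zygmund decomposition adapted to the operator, in the spirit of \cite{DM99}.
The operator $T$ is bounded on $L^2$, and $T^*$ is the solution operator for the matrix $A^\top$ and the index $2-m$.

Normalize $\norm{f}_{L^1}=1$, and let $\mathcal O$ be the open set where the Hardy--Littlewood maximal function of $f$ exceeds $\tau$.
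The estimate is trivial for $\tau\le\tau_0(d)$.
So we may assume that $\tau$ is large enough for $\mathcal O\subset B(0,\frac12)$.
We have $\abs{\mathcal O}\lesssim1/\tau$, and $\abs{f}\le\tau$ almost everywhere outside $\mathcal O$.
Let $Q_j$ be the Whitney cubes of $\mathcal O$ \cite[Ch.~VI]{St70}.
The open cubes $Q_j^*=\frac98Q_j$ lie in $\mathcal O$ and have bounded overlap, and $\fint_{Q_j}\abs{f}\lesssim\tau$.

Let $\mathcal H_j\subset L^2(Q_j^*)$ consist of the fields $D^{2-m}v$, where $v\in W^{2-m,2}(Q_j^*)$ solves the homogeneous equation for $A^\top$ and $2-m$.
The corresponding system \eqref{eq-ode} is stable by Section~\ref{sec-weak}.
So \eqref{eq-bound} gives $\norm{G}_{L^\infty(Q_j)}\lesssim\norm{G}_{2,Q_j^*}$ for $G\in\mathcal H_j$.
By the Riesz representation theorem, there is $h_j\in L^2(Q_j^*)$ such that
\[
\int_{Q_j}f\cdot G=\int_{Q_j^*}h_j\cdot G\quad\text{for all }G\in\mathcal H_j,\qquad\norm{h_j}_{L^2}\lesssim\tau\abs{Q_j}^{1/2}.
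\]
Extend $h_j$ by zero, and put $h=f1_{B_1\setminus\mathcal O}+\sum_jh_j$.
Then $\norm{h}_{L^2}^2\lesssim\tau+\tau^2\abs{\mathcal O}\lesssim\tau$.

If $\varphi\in L^2$ vanishes in $\mathcal O$, then the restriction of $T^*\varphi$ to $Q_j^*$ belongs to $\mathcal H_j$ for every $j$.
Hence $\int(f-h)\cdot T^*\varphi=0$, which means that $Tf=Th$ almost everywhere outside $\mathcal O$.
Therefore
\[
\abs{\{\abs{Tf}>\tau\}}\le\abs{\mathcal O}+\tau^{-2}\norm{Th}_{L^2}^2\lesssim1/\tau .\qedhere
\]
\end{proof}

If $DA$ belongs to the Lorentz space $L^{d,1}$, the Sobolev--Poincar\'e and Hardy inequalities give $\int_0^\rho\beta_A(x,r)\,dr/r\lesssim\norm{DA}_{L^{d,1}(B(x,\rho))}$, so Theorem~\ref{thm-w11} applies.
Lan \cite{Lan26} asks whether the weak type-$(1,1)$ estimate holds for such coefficients.
We obtain it for scalar equations with bounded coefficients and interior data, but do not address the estimate up to the boundary.

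\begin{thebibliography}{99}

\bibitem{AS16} S. N. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. \textbf{69} (2016), 1882--1923.

\bibitem{CFL93} F. Chiarenza, M. Frasca, and P. Longo, \emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc. \textbf{336} (1993), 841--853.

\bibitem{DEK18} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II}, Math. Ann. \textbf{370} (2018), 447--489.

\bibitem{DK11} H. Dong and D. Kim, \emph{On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 889--941.

\bibitem{DK17} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

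\bibitem{DKL26} H. Dong, S. Kim, and S. Lee, \emph{Direct proofs of Harnack inequalities for elliptic and parabolic equations in double divergence form}, arXiv:2612.16117.

\bibitem{DM99} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana \textbf{15} (1999), 233--265.

\bibitem{EM17} L. Escauriaza and S. Montaner, \emph{Some remarks on the $L^p$ regularity of second derivatives of solutions to non-divergence elliptic equations and the Dini condition}, Rend. Lincei Mat. Appl. \textbf{28} (2017), 49--63.

\bibitem{GS56} D. Gilbarg and J. Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem{HW55} P. Hartman and A. Wintner, \emph{On uniform Dini conditions in the theory of linear partial differential equations of elliptic type}, Amer. J. Math. \textbf{77} (1955), 329--354.

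\bibitem{JMV09} T. Jin, V. Maz'ya, and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 773--778.

\bibitem{Lan26} T. Lan, \emph{Uniform estimates for elliptic systems with critical Sobolev coefficients}, arXiv:2610.22366.

\bibitem{Li17} Y. Y. Li, \emph{On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 489--496.

\bibitem{MM07} V. Maz'ya and R. McOwen, \emph{Asymptotics for solutions of elliptic equations in double divergence form}, arXiv:math/0602558.

\bibitem{MM11} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations \textbf{250} (2011), 1137--1168.

\bibitem{MM13} V. Maz'ya and R. McOwen, \emph{Second-order differentiability for solutions of elliptic equations in the plane}, arXiv:1303.3254.

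\bibitem{MM21} V. Maz'ya and R. McOwen, \emph{Gilbarg--Serrin equation and Lipschitz regularity}, arXiv:2108.05764.

\bibitem{Me63} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{Ng22} L. Nguyen, \emph{Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients}, arXiv:2204.12958.

\bibitem{NWXZ26} W. Niu, Y. Wang, Y. Xu, and J. Zhuge, \emph{Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies}, arXiv:2611.39294.

\bibitem{SWW24} O. Saari, H.-Y. Wang, and Y. Wei, \emph{Sparse gradient bounds for divergence form elliptic equations}, arXiv:2402.16213.

\bibitem{SXZ26} Z. Shen, Y. Xu, and J. Zhuge, \emph{Quantitative homogenization of elliptic equations with infinitely many scales}, arXiv:2605.02561.

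\bibitem{St70} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}
\end{document}
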